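\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\KK}{\mathbb K}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\Gal}{\mathsf G}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[Derivatives of $G$-functions and Lucas congruences]{Algebraic relations between derivatives of $G$-functions and congruences ``\`a la Lucas''}
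\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski, Bell and Delaygue proved that power series satisfying Lucas-type congruences $f(z)\equiv A(z)f(z^q)$ modulo infinitely many primes $p$, with $A$ of height $O(q)$, are algebraically dependent only if a monomial in them is rational. For $D$-finite series, we determine all algebraic relations between the series and all their derivatives: they are generated by linear, quadratic and monomial relations. For $G$-functions, we relax the height condition to $o(pq)$, which is optimal. For diagonals of algebraic series, we obtain a criterion with no height condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the algebraic relations that can occur between $G$-functions and their derivatives. Recall that a series $\sum a(n)z^n\in\Qb[[z]]$ is $D$-finite if it satisfies a non-zero linear differential equation over $\Qb(z)$. It is a $G$-function if, in addition, the conjugates of $a(n)$ and the least common denominator of $a(0),\dots,a(n)$ grow at most exponentially.

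Let $K$ be a number field and $\mathcal S$ an infinite set of primes of $K$. Many classical $G$-functions, such as the generating series of the Ap\'ery numbers, can be reduced modulo every $\pp\in\mathcal S$, and the reduction $\bar f$ satisfies
\begin{equation}\label{eq:lucas}
\bar f(\bx)=A(\bx)\,\bar f(\bx^{q}).
\end{equation}
Here $\bx=(x_1,\dots,x_d)$, $q>1$ is a power of the residue characteristic $p$, and $A$ is a rational function. Both $q$ and $A$ depend on $\pp$. Building on \cite{SW,AGS,AB}, Adamczewski, Bell and Delaygue proved the following criterion \cite[Theorem~4.1]{ABD}. If $f_1,\dots,f_n$ have constant term $1$ and satisfy \eqref{eq:lucas} with heights $H(A)=O(q)$, then they are algebraically dependent over $K(\bx)$ if and only if
\begin{equation}\label{eq:mono}
f_1^{a_1}\cdots f_n^{a_n}\in K(\bx)\quad\text{for some non-zero }\ba\in\mathbb Z^n.
\end{equation}

This leaves two questions. The first concerns derivatives, which do satisfy relations of other kinds. For instance, Clausen's identity gives a quadratic relation between $\sum\binom{2n}{n}^3z^n$ and its first two derivatives. The second concerns the height. Vargas-Montoya \cite{VM1} showed that a strong Frobenius structure and maximal unipotent monodromy at the origin imply \eqref{eq:lucas} with $H(A)=O(q^2)$, and that $O(q)$ can fail. He raised the problem of algebraic independence in this larger class and solved it for particular families. Under the same kind of assumptions, he later obtained criteria over the field of $p$-adic analytic elements which need a single prime and allow one derivative of each function \cite{VM2,VM3}. These criteria do not describe the relations between several derivatives of one function.

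Our main result answers the first question for $D$-finite series. It assumes nothing about monodromy or Frobenius structures.

\begin{thm}\label{thm:main}
Let $f_1,\dots,f_n\in K[[\bx]]$ be non-zero series satisfying \eqref{eq:lucas} for every $\pp\in\mathcal S$. Assume one of the following.
\begin{itemize}
\item[(H1)] The $f_i$ are $D$-finite and $H(A)=O(q)$.
\item[(H2)] $d=1$, the $f_i$ are $G$-functions and $H(A)=o(pq)$ as $p\to\infty$.
\end{itemize}
Then the differential ideal of all algebraic relations over $\Qb(\bx)$ between the $f_i$ and their partial derivatives is generated by:
\begin{itemize}
\item[(i)] the homogeneous linear differential equations satisfied by each $f_i$;
\item[(ii)] the bilinear relations $\sum_s L_s(f_i)L'_s(f_j)=0$, where $i\le j$ and the $L_s,L'_s$ are linear differential operators;
\item[(iii)] the monomial relations $\ff^{\ba}=c\,\ff^{\bb}$, where $\ba,\bb\in\mathbb N^n$ and $c\in\Qb(\bx)$.
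\end{itemize}
Moreover, the differential module generated by each $f_i$ is simple.
\end{thm}

The more precise Theorem~\ref{thm:struct} explains this result: the congruences force each $f_i$ to behave as a highest weight vector of a reductive group, and the relations (ii) are Pl\"ucker relations. That theorem contains criterion \eqref{eq:mono} under either hypothesis.

The second question is treated in Section~\ref{sec:height}. The bound in (H2) is optimal, since criterion \eqref{eq:mono} fails for $G$-functions with $H(A)<pq$. Nevertheless, the height condition can be removed for diagonals of algebraic series if the conclusion is modified. When such series satisfy \eqref{eq:lucas} and are algebraically dependent, Theorem~\ref{thm:diag} provides linear differential operators $L_i$, with $L_if_i\neq0$, such that
\[
(L_1f_1)^{a_1}\cdots(L_nf_n)^{a_n}\in\Qb(z)\quad\text{for some non-zero }\ba\in\mathbb Z^n.
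\]
We do not know whether this last statement holds for all $G$-functions.

\begin{rem}
The closest structural results are Tsuzuki's minimal slope theorem \cite{Ts} and D'Addezio's parabolicity theorem \cite{DA} for overconvergent $F$-isocrystals. They suggested Proposition~\ref{prop:simple} and the role of highest weights. We do not use them, since \eqref{eq:lucas} is only a congruence modulo $\pp$ and does not come with an $F$-isocrystal. Instead, we apply divided derivatives of order $q$ to \eqref{eq:lucas}. This produces a lattice on which a variant of Cartier descent \cite[\S5]{Ka70} can be carried out.
\end{rem}

Here are two consequences, proved in Section~\ref{sec:ex}. We write $\ord f$ for the minimal order of a homogeneous linear differential equation satisfied by $f$. The first one reduces the algebraic independence of all derivatives to the orders of products of two series.

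\begin{cor}\label{cor:der}
In Theorem~\ref{thm:main}, assume that $d=1$ and that $r_i:=\ord f_i\geq2$ for all $i$.
\begin{itemize}
\item[(i)] The fields $\Qb(z)(f_i,f_i',\dots)$, $1\le i\le n$, are linearly disjoint over $\Qb(z)$ if and only if $\ord(f_if_j)=r_ir_j$ for all $i\ne j$.
\item[(ii)] The series $f_i^{(s)}$, $1\le i\le n$, $0\le s<r_i$, are algebraically independent over $\Qb(z)$ if and only if, in addition, $\ord(f_i^2)=r_i(r_i+1)/2$ for all $i$.
\end{itemize}
\end{cor}

The second one leaves only finitely many monomials to be tested. In \cite[Remark~4.2]{ABD}, the bound on the exponents depends on the degree of the unknown relation.

\begin{cor}\label{cor:exp}
In Theorem~\ref{thm:main}, assume that the $f_i$ are $G$-functions of order at most $r$, where $r\ge2$. They are algebraically dependent over $\Qb(z)$ if and only if $\ff^{\ba}$ is algebraic for some non-zero $\ba\in\mathbb Z^n$ with $\max|a_i|\le(r-1)^{n-1}$.
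\end{cor}

\section{Notation}

We set $F:=\Qb(\bx)$, $\partial_\nu:=\partial/\partial x_\nu$, $\D:=F[\partial_1,\dots,\partial_d]$ and $\ff^{\ba}:=f_1^{a_1}\cdots f_n^{a_n}$. When $d=1$, the variable is called $z$.

\subsubsection*{Heights} The height $H(A)$ of a matrix of rational functions is the least $h$ such that $A=P/Q$, where $Q$ and the entries of $P$ are polynomials of degree at most $h$. One has $H(AB)\le H(A)+H(B)$ and $H(A(\bx^q))=qH(A)$. The height of a space of row vectors is that of its reduced row echelon matrix. For matrices of bounded size and height at most $h$, sums, inverses, first derivatives, row spaces and kernels have height $O(h)$.

\subsubsection*{Differential modules} A \emph{module} is a left $\D$-module of finite dimension over $F$. A series $f$ is $D$-finite if $\D f$ is a module, and then $\ord f=\dim_F\D f$. If $M$ and $N$ are modules inside a differential ring, $MN$ is the module spanned by the products of their elements. We use the following standard facts.

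\begin{itemize}
\item[(D1)] A module $M$ has a differential Galois group $\Gal$ over $\Qb$. There is a tensor equivalence $N\mapsto V(N)$ from the tensor category generated by $M$ to the representations of $\Gal$. Over a Picard--Vessiot field $\Omega$, there are isomorphisms $N\otimes_F\Omega\simeq V(N)\otimes_{\Qb}\Omega$ compatible with morphisms and tensor products. The module $M$ is semisimple if and only if $\Gal$ is reductive. Hence tensor products of semisimple modules are semisimple. See \cite[Chapter~2 and Appendix~D]{PS}.
\item[(D2)] Let $\KK\supset\Qb$ be algebraically closed. By specialization, simple modules remain simple over $\KK(\bx)$, and non-isomorphic ones remain non-isomorphic. The endomorphisms of a simple module are the constants.
\item[(D3)] For $d=1$, call a module \emph{quasi-unipotent} if, for each point of $\mathbb P^1$, it has a basis in which the connection form has at most a simple pole there, whose residue has rational eigenvalues. This property passes to sums, tensor products and subquotients, and to extensions of the constants. By theorems of Chudnovsky and Katz, a module generated by $G$-functions is quasi-unipotent (see \cite{An,DGS}).
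\end{itemize}

If a basis $\by$, written as a column, satisfies $\partial_\nu\by=C_\nu\by$, then $\partial_\nu$ acts on rows of coordinates by $v\mapsto\partial_\nu v+vC_\nu$. In any characteristic, a space of rows preserved by these maps is called \emph{horizontal}.

\subsubsection*{Reduction modulo $\pp$} For each $\pp\in\mathcal S$, we extend the $\pp$-adic absolute value $|\cdot|$ to $\Qb$. Its residue field $k$ is an algebraic closure of $\mathbb F_p$. For a series with bounded coefficients in a number field, $|u|$ is the largest absolute value of a coefficient. This Gauss norm is multiplicative and extends to quotients. If $|u|\le1$, then $u$ has a reduction $\bar u$ in the fraction field of $k[[\bx]]$. We write $u\equiv v$ when $|u-v|<1$. The valuation ring of $F$ is denoted by $\mathcal O$ and its maximal ideal by $\mm$, so that $\mathcal O/\mm=k(\bx)$.

The divided derivatives $\partial_\nu^{[j]}:=\partial_\nu^j/j!$ and their products $\partial^{[\bj]}$ do not increase $|\cdot|$, and so they act on reductions. They satisfy Leibniz's rule $\partial_\nu^{[j]}(uv)=\sum_{s+t=j}\partial_\nu^{[s]}u\,\partial_\nu^{[t]}v$. Given a power $q>1$ of $p$, we set $u^\sigma:=u(\bx^q)$. In characteristic $p$, the identity $(x+t)^q=x^q+t^q$ gives
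\begin{equation}\label{eq:hasse}
\partial_\nu^{[j]}u^\sigma=0\quad(0<j<q),\qquad\partial_\nu^{[q]}u^\sigma=(\partial_\nu u)^\sigma .
\end{equation}
Every polynomial, rational function or series $Q$ over $k$ can be written uniquely as $\sum\bx^{\bj}Q_{\bj}^\sigma$, with $\bj\in\{0,\dots,q-1\}^d$. If $\bj$ has maximal total degree among the indices with $Q_{\bj}\neq0$, then
\begin{equation}\label{eq:extract}
\partial^{[\bj]}(Qu^\sigma)=(Q_{\bj}u)^\sigma .
\end{equation}
In particular, an element of $k(\bx)$ killed by all the $\partial_\nu^{[j]}$, $0<j<q$, belongs to $k(\bx)^\sigma$.

\subsubsection*{Almost all primes} We fix a non-principal ultrafilter on $\mathcal S$. In the proofs, an assertion that depends on $\pp$ is meant for \emph{almost all} $\pp$, that is, for all $\pp$ in some set of the ultrafilter. Thus either an assertion or its negation holds. An object is \emph{fixed} if it does not depend on $\pp$, and all implied constants are fixed. An assertion proved for every family of objects with a given height bound holds, for almost all $\pp$, for all such objects at once. Otherwise one could choose a counterexample for almost every $\pp$.

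The ultraproduct $\KK$ of the fields $k$ is an algebraically closed extension of $\Qb$. Families of matrices of bounded height over $k(\bx)$ correspond to matrices over $\KK(\bx)$, compatibly with algebraic operations and derivations.

\section{Lucas-type congruences and stable modules}

\subsection{The setting}\label{sec:setting}

From now on, we are given for each $\pp$ a power $q>1$ of $p$ and a real number $\omega\ge1$. We work in one of two cases. In case (H1), $\omega=1$. In case (H2), $d=1$ and $\omega=o(p)$.

Consider the $D$-finite series (the $G$-functions, in case (H2)) which have coefficients in a number field and norm at most $1$ for almost all $\pp$. We let $\R$ denote the $F$-algebra they generate. It is a differential domain, each of its elements generates a module, and each fixed non-zero element has norm $1$.

Iterating \eqref{eq:lucas} replaces $q$ by $q^m$ and $A$ by a function of height at most $2H(A)q^{m-1}$. In Theorem~\ref{thm:main}, we may therefore use the same $q$ for all the $f_i$, and take it to be a power of the norm of $\pp$. For a suitable $\omega$, we then have
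\begin{equation}\label{eq:normal}
\bar f_i=A_i\bar f_i^{\,\sigma}=A_i\bar f_i^{\,q},\qquad H(A_i)=O(\omega q).
\end{equation}

\subsection{Relations of small height}

The first lemma is a version modulo $p$ of the argument by which Fuchs' relation yields Shidlovskii's lemma (see \cite{BB}).

\begin{lem}\label{lem:fuchs}
Let $C_\nu$ be matrices of bounded height over $k(\bx)$ which define a differential module over $\KK(\bx)$, assumed to be quasi-unipotent in case {\rm(H2)}. Then a horizontal subspace of height $O(\omega)$ has height $O(1)$.
\end{lem}

\begin{proof}
Only case (H2) needs a proof. Passing to an exterior power, we may assume that the subspace is a line. It is spanned by a row $v$ of coprime polynomials, of maximal degree $m=o(p)$, and $v'+vC=av$ with $a\in k(z)$. Let $\Sigma$ consist of $\infty$ and the poles of $C$. Since $v$ vanishes at no finite point, $a\,dz$ has no pole outside $\Sigma$.

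Let $s\in\Sigma$, with local parameter $t$. By (D3), a change of basis of bounded height turns $C\,dz$ into a form with at most a simple pole at $s$. The eigenvalues of its residue are the reductions of fixed rational numbers. In the new basis, $v$ becomes $t^{m_s}w$, with $w$ regular and non-zero at $s$. Here $m_s=O(1)$ for $s\ne\infty$, and $m_\infty=-m+O(1)$. The equation for $v$ shows that $a\,dz$ has residue $m_s+\rho_s$ at $s$, where $\rho_s$ is one of these rational numbers.

By the residue theorem, $\sum_s(m_s+\rho_s)$ vanishes in $k$. This rational number has bounded denominator and absolute value $o(p)$, so it is zero. Hence $m=O(1)$.
\end{proof}

\begin{lem}\label{lem:indep}
Let $y_1,\dots,y_s$ be fixed elements of $\R$, linearly independent over $F$.
\begin{itemize}
\item[(i)] The $\bar y_i$ satisfy no non-trivial linear relation over $k(\bx)$ of height $O(\omega)$. Hence $|\sum c_iy_i|=\max|c_i|$ for $c_i\in F$ of height $O(\omega)$.
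\item[(ii)] The $\bar y_i^{\,\sigma}$ satisfy no non-trivial linear relation over $k(\bx)$ of height $O(\omega q)$. Hence $|\sum c_iy_i^\sigma|=\max|c_i|$ for $c_i\in F$ of height $O(\omega q)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Enlarging the family, we may assume that it is a basis of a module. Suppose that there is such a relation. In case (H2), this relation and its first $s-1$ derivatives span a horizontal space of relations of height $O(\omega)$, hence of height $O(1)$ by Lemma~\ref{lem:fuchs}. So in both cases there is a non-trivial relation of bounded height. It gives a relation between the $y_i$ over $\KK[\bx]$. Expanding its coefficients in a basis of $\KK$ over $\Qb$, we get a non-trivial relation over $F$, a contradiction.

(ii) Suppose that $\sum_iP_i\bar y_i^{\,\sigma}=0$, with polynomials $P_i=\sum_{\bj}\bx^{\bj}P_{i,\bj}^\sigma$ of degree $O(\omega q)$. Then $\sum_iP_{i,\bj}\bar y_i=0$ for each $\bj$, and $\deg P_{i,\bj}=O(\omega)$. By (i), all the $P_{i,\bj}$ vanish.
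\end{proof}

\subsection{Frobenius lifts}

\begin{defn}
Let $W\subset\R$ be a fixed module. An element of $W$ depending on $\pp$ is \emph{moderate} if its coordinates in a fixed basis have height $O(\omega q)$. A \emph{Frobenius lift} in $W$ of a fixed $y\in\R$ is a moderate $\tilde y\in W$ such that $\tilde y\equiv y^\sigma$. We let $W^\flat$ denote the set of all $y\in\R$ that have a Frobenius lift in $W$. The module $W$ is \emph{stable} if $W\subset W^\flat$.
\end{defn}

A derivative of order $q$ of a moderate element need not be moderate, because of denominators. The next lemma removes them.

\begin{lem}\label{lem:denom}
Let $y_1,\dots,y_s\in W^\flat$. There are a polynomial $b$ of degree $O(\omega)$ with $|b|=1$, and elements $w_i\in W$, such that $w_i\equiv(by_i)^\sigma$ and $\partial_\nu^{[j]}w_i$ is moderate for $0\le j\le q$.
\end{lem}

\begin{proof}
Let $Q$ be a common denominator of the coordinates of the lifts $\tilde y_i$, with $\deg Q=O(\omega q)$ and $|Q|=1$. The coordinates of $Q\tilde y_i$ are polynomials of degree $O(\omega q)$. Each derivation adds to their denominator one copy of a fixed denominator of the connection, and increases the degrees by $O(1)$. So all derivatives of $Q\tilde y_i$ of order $O(q)$ are moderate. Choose $\bj$ for $\bar Q$ as in \eqref{eq:extract}. It suffices to take $w_i:=\partial^{[\bj]}(Q\tilde y_i)$, and for $b$ a lift of $\bar Q_{\bj}$ of the same degree.
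\end{proof}

\begin{lem}\label{lem:flat}
The set $W^\flat$ is a module. Frobenius lifts of linearly independent elements are linearly independent, so that $\dim W^\flat\le\dim W$. Sums and products of stable modules are stable.
\end{lem}

\begin{proof}
Lifts can be added, and $c^\sigma\tilde y$ is a lift of $cy$ for fixed $c\in F$. Let $y\in W^\flat$, and take $b$ and $w$ as in Lemma~\ref{lem:denom}. By \eqref{eq:hasse}, we have $\partial_\nu^{[q]}w\equiv(\partial_\nu(by))^\sigma$. Thus $\big(\partial_\nu^{[q]}w-(\partial_\nu b)^\sigma\tilde y\big)/b^\sigma$ is a lift of $\partial_\nu y$.

If the $y_i\in W^\flat$ are linearly independent, Lemma~\ref{lem:indep}(ii) gives
\begin{equation}\label{eq:norm}
\Big|\sum c_i\tilde y_i\Big|=\max|c_i|\quad\text{for $c_i\in F$ of height $O(\omega q)$.}
\end{equation}
Linearly dependent moderate elements satisfy a relation of height $O(\omega q)$, by Cramer's rule. So the $\tilde y_i$ are linearly independent. Finally, sums and products of lifts show that $W_1^\flat+W_2^\flat\subset(W_1+W_2)^\flat$ and $W_1^\flat W_2^\flat\subset(W_1W_2)^\flat$.
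\end{proof}

\begin{defn}
A fixed non-zero module $N\subset\R$ has \emph{residual rank one} if, for all fixed non-zero $g,h\in N$, the quotient $\bar g/\bar h$ belongs to $k(\bx)$ and has height $O(\omega q)$.
\end{defn}

Products of such modules clearly have residual rank one.

\begin{prop}\label{prop:lucas}
If $f\in\R\setminus\{0\}$ satisfies $\bar f=A\bar f^{\,\sigma}$ with $H(A)=O(\omega q)$, then $\D f$ is simple, stable, and of residual rank one.
\end{prop}

\begin{proof}
Let $g=Lf$ be a fixed non-zero element of $\D f$. Since $\partial_\nu\bar f^{\,\sigma}=0$, we have $\bar g=\bar L(A)\bar f^{\,\sigma}$, where $\bar L(A)$ is non-zero and has height $O(\omega q)$. Hence $\D f$ has residual rank one.

Lift $\bar L(A)$ to an element $B\in\mathcal O^\times$ of the same height. Then $g/B$ is a Frobenius lift of $f$ in $\D g$. By Lemma~\ref{lem:flat}, we obtain $\D f\subset(\D g)^\flat$, and then $\dim\D f\le\dim\D g$. So $\D g=\D f$, and this module is simple and stable.
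\end{proof}

\section{A criterion for simplicity}

The following result is the main step of the paper.

\begin{prop}\label{prop:simple}
Let $N$ be a semisimple submodule of a stable module $W$. If $N$ has residual rank one, then $N$ is simple.
\end{prop}

We equip $W$ with the lattice spanned by Frobenius lifts. We then show that the projectors of $N$ are integral for this lattice.

\subsection{The lattice of Frobenius lifts}

Let $\by=(y_1,\dots,y_r)^t$ be a fixed basis of $W$, with $\partial_\nu\by=C_\nu\by$. By Lemma~\ref{lem:flat}, a column $\tilde\by$ of Frobenius lifts is also a basis. We set $\|\sum c_i\tilde y_i\|:=\max|c_i|$ and $W^\circ:=\sum\mathcal O\tilde y_i$. The coordinates of a moderate element in the basis $\tilde\by$ have height $O(\omega q)$. So \eqref{eq:norm} gives
\begin{equation}\label{eq:compare}
|w|\le\|w\|\quad\text{for all $w\in W$, with equality if $w$ is moderate.}
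\end{equation}

\begin{lem}\label{lem:lattice}
The operators $\partial_\nu^{[j]}$, $j\le q$, preserve $W^\circ$. Modulo $\mm W^\circ$, one has $\partial_\nu^{[j]}\tilde\by\equiv0$ for $0<j<q$, and $\partial_\nu^{[q]}\tilde\by\equiv C_\nu^\sigma\tilde\by$.
\end{lem}

\begin{proof}
Take $b$ and $\mathbf w=(w_i)$ as in Lemma~\ref{lem:denom}. By \eqref{eq:hasse},
\[
\mathbf w\equiv b^\sigma\tilde\by,\qquad
\partial_\nu^{[j]}\mathbf w\equiv0\quad(0<j<q),\qquad
\partial_\nu^{[q]}\mathbf w\equiv\big((\partial_\nu b)I+bC_\nu\big)^\sigma\tilde\by .
\]
All terms are moderate, so these congruences hold modulo $\mm W^\circ$ by \eqref{eq:compare}. The first one shows that $\mathbf w$ is an $\mathcal O$-basis of $W^\circ$. By Leibniz's rule, the other two show that $W^\circ$ is preserved. Finally, $\tilde\by=T\mathbf w$ with $T\equiv(1/b)^\sigma I$. Applying Leibniz's rule and \eqref{eq:hasse} to this equality gives the stated congruences.
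\end{proof}

We identify $W^\circ/\mm W^\circ$ with $k(\bx)^r$ by means of $\tilde\by$. Then $\partial_\nu^{[j]}$ acts coordinatewise for $j<q$, while $\partial_\nu^{[q]}$ acts by $v\mapsto\partial_\nu^{[q]}v+v\bar C_\nu^{\,\sigma}$.

\begin{lem}\label{lem:flag}
Let $0=W_0\subset\dots\subset W_t=W$ be a fixed chain of submodules. There is an $\mathcal O$-basis $\mathbf u$ of $W^\circ$, made of moderate elements, whose first $\dim W_i$ elements span $W_i$ for each $i$, and whose image in $k(\bx)^r$ consists of the rows of $S^\sigma$ for some $S\in\mathrm{GL}_r(k(\bx))$ of bounded height.
\end{lem}

\begin{proof}
Let $X$ be one of the $W_i$. Since $\mathcal O$ is a valuation ring, $X\cap W^\circ$ is a direct summand of $W^\circ$. Its reduction $\bar X\subset k(\bx)^r$ has dimension $\dim X$ and is preserved by the operators just described. Let $B$ be the reduced row echelon matrix of $\bar X$. Its rows lift to a unique basis of $X\cap W^\circ$ whose matrix has the identity in the pivot columns. By Cramer's rule, this matrix has height $O(\omega q)$. So the basis is moderate and $H(B)=O(\omega q)$.

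For $0<j<q$, the rows of $\partial_\nu^{[j]}B$ belong to $\bar X$ and vanish in the pivot columns, so they are zero. Hence $B=B_1^\sigma$ with $H(B_1)=O(\omega)$. Using $\partial_\nu^{[q]}$, we see that the rows of $(\partial_\nu B_1+B_1\bar C_\nu)^\sigma$ belong to $\bar X$. Thus the row space of $B_1$ is horizontal, and $H(B_1)=O(1)$ by Lemma~\ref{lem:fuchs}.

Now select rows of the matrices $B$ attached to $W_1,W_2,\dots$ so as to obtain successively bases of $\bar W_1,\bar W_2,\dots$. Their lifts form the required basis $\mathbf u$.
\end{proof}

Write $\partial_\nu^{[j]}\mathbf u=\Gamma_{\nu,j}\mathbf u$. These matrices are block triangular. By Lemma~\ref{lem:lattice}, they have entries in $\mathcal O$ for $j\le q$, and
\begin{equation}\label{eq:gamma}
\bar\Gamma_{\nu,j}=0\quad(0<j<q),\qquad\bar\Gamma_{\nu,q}=(C'_\nu)^\sigma,\quad\text{where }C'_\nu:=(\partial_\nu S+S\bar C_\nu)S^{-1}.
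\end{equation}

\subsection{Reduction of endomorphisms}

For $e\in\End_{\D}(N)$, we let $\|e\|$ denote the operator norm with respect to $\|\cdot\|$.

\begin{lem}\label{lem:end}
The $k$-algebra $\{e:\|e\|\le1\}/\{e:\|e\|<1\}$ is finite-dimensional and semisimple.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:flag} to a chain with $W_1=N$ and semisimple quotients. Set $M:=\bigoplus W_i/W_{i-1}$ and $\delta:=\dim_{\Qb}\End_{\D}(M)$. We give $M$ the basis induced by $\mathbf u$. In this basis, \eqref{eq:gamma} holds once $\Gamma_{\nu,j}$ and $C'_\nu$ are replaced by their block diagonal parts, which we now do.

The matrices $C'_\nu$ have bounded height, and they define a module $M'$ over $\KK(\bx)$. Since $S$ defines an element of $\mathrm{GL}_r(\KK(\bx))$, the module $M'$ is the graded module of a filtration of $W\otimes\KK(\bx)$. It therefore has the same composition factors as the semisimple module $M_{\KK}:=M\otimes\KK(\bx)$.

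Let $\mathcal E$ be the algebra of the matrices of the endomorphisms of $M$. These matrices have height $O(\omega q)$, because they have bounded height in a fixed basis and $\mathbf u$ is moderate. After clearing a common denominator, $\mathcal E$ becomes a subspace of some $\Qb^{\,m}$ with the maximum norm. So the reductions of its elements with entries in $\mathcal O$ form a $k$-algebra $\bar{\mathcal E}$ of dimension $\delta$. Each $E\in\mathcal E$ satisfies
\[
\sum_{s+t=j}(\partial_\nu^{[s]}E)\,\Gamma_{\nu,t}=\Gamma_{\nu,j}E .
\]
Suppose that $E$ has entries in $\mathcal O$, and reduce this identity. For $0<j<q$, we get $\partial_\nu^{[j]}\bar E=0$. Hence $\bar E=E_1^\sigma$ with $H(E_1)=O(\omega)$. For $j=q$, we get $\partial_\nu E_1+E_1C'_\nu=C'_\nu E_1$. The row space of $(I\mid E_1)$ is thus horizontal for $C'_\nu\oplus C'_\nu$, and $H(E_1)=O(1)$ by Lemma~\ref{lem:fuchs}. Consequently, $\bar E\mapsto E_1$ embeds the ultraproduct of the algebras $\bar{\mathcal E}$ in the algebra of the matrices of the endomorphisms of $M'$.

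Let $m_i$ be the multiplicities of the simple factors of $M_{\KK}$, and let $s_i\le m_i$ be their multiplicities in the largest semisimple submodule of $M'$. By the left exactness of $\Hom$ and by (D2),
\[
\delta\le\dim\End(M')\le\dim\Hom(M_{\KK},M')=\sum m_is_i\le\sum m_i^2=\delta .
\]
So $M'$ is semisimple and the embedding is bijective. The ultraproduct of the $\bar{\mathcal E}$ is thus a semisimple algebra. The ultraproduct of their radicals is a nilpotent ideal, so $\bar{\mathcal E}$ is semisimple. Up to the order of multiplication, the algebra in the statement is $\pi\bar{\mathcal E}\pi$, where the idempotent $\pi$ is the projection onto the first block. It is therefore semisimple too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
Let $(h_i)$ be a fixed basis of $N$. For $e\in\End_{\D}(N)$, let $|e|$ be the largest norm of an entry of its matrix in this basis. This matrix has bounded height, so Lemma~\ref{lem:indep}(i) and \eqref{eq:compare} give
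\[
|e|=\max_i|e(h_i)|\le\|e\|\max_i\|h_i\|=\|e\| .
\]
It follows that $\{e:\|e\|\le1,\ |e|<1\}$ is a two-sided ideal of $\{e:\|e\|\le1\}$. For a given $\pp$, the two norms are equivalent, so each $e$ in this ideal satisfies $\|e^m\|\to0$ as $m\to\infty$. The image of the ideal in the algebra of Lemma~\ref{lem:end} thus consists of nilpotent elements, and so it is zero. In other words, $\|e\|=1$ implies $|e|=1$. The two norms therefore coincide.

Now suppose that $N=N'\oplus N''$, and fix non-zero elements $g\in N'$ and $h\in N''$. The projector $e$ onto $N'$ is fixed, so $\|e\|=|e|=1$. As $N$ has residual rank one, there is $c\in F$ of height $O(\omega q)$ such that $|g-ch|<1$. The element $g-ch$ is moderate. By \eqref{eq:compare},
\[
1=|g|\le\|e(g-ch)\|\le\|g-ch\|=|g-ch|<1,
\]
a contradiction.
\end{proof}

\section{Algebraic relations between derivatives}

In this section, we prove the following precise form of Theorem~\ref{thm:main}.

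\begin{thm}\label{thm:struct}
Let $f_1,\dots,f_n$ be as in Theorem~\ref{thm:main}. Set $\Lambda:=\{\ba\in\mathbb Z^n:\ff^{\ba}\in F\}$, and let $\ba,\bb$ range over $\mathbb N^n$.
\begin{itemize}
\item[(i)] Each module $\D\ff^{\ba}$ is simple, and $\D\ff^{\ba}\cdot\D\ff^{\bb}=\D\ff^{\ba+\bb}$.
\item[(ii)] One has $\D\ff^{\ba}=\D\ff^{\bb}$ if and only if $\ba-\bb\in\Lambda$. The differential $F$-algebra generated by the $f_i$ is the direct sum of the distinct modules $\D\ff^{\ba}$.
\item[(iii)] The differential Galois group $\Gal$ of $\bigoplus\D f_i$ is reductive. Its identity component $\Gal^0$ has dominant weights $\lambda_1,\dots,\lambda_n$ such that $V(\D\ff^{\ba})$ is irreducible under $\Gal^0$, of highest weight $\sum a_i\lambda_i$. The group $\Lambda$ is a subgroup of finite index of $\{\mathbf c\in\mathbb Z^n:\sum c_i\lambda_i=0\}$.
\item[(iv)] The differential ideal of relations between the $f_i$ is generated by the linear, bilinear and monomial relations listed in Theorem~\ref{thm:main}.
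\end{itemize}
\end{thm}

\begin{rem}\label{rem:abd}
If $\Lambda=0$, then (ii) shows that any non-zero elements $L_1f_1,\dots,L_nf_n$, with $L_i\in\D$, are algebraically independent over $F$. Indeed, their monomials lie in distinct summands. Taking $L_i=1$ gives criterion \eqref{eq:mono}.
\end{rem}

\subsection{A Kostant-like proposition}

\begin{prop}\label{prop:kostant}
Let $N_1,\dots,N_n$ be simple modules of residual rank one, each contained in a stable module. Set $N_{\ba}:=N_1^{a_1}\cdots N_n^{a_n}$, and let $\Gal$ be the differential Galois group of $\bigoplus N_i$, which is reductive.
\begin{itemize}
\item[(a)] Each $N_{\ba}$ is simple.
\item[(b)] There are dominant weights $\lambda_i$ of $\Gal^0$ such that $V(N_{\ba})$ is irreducible under $\Gal^0$, of highest weight $\sum a_i\lambda_i$.
\item[(c)] Let $\mathcal P:=\bigoplus_{\ba\in\mathbb N^n}N_{\ba}$ be the external direct sum, viewed as a graded algebra. The kernel of $\Sym_F(\bigoplus N_i)\to\mathcal P$ is generated by its elements of degree two.
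\item[(d)] If $\sum a_i\lambda_i=\sum b_i\lambda_i$, then $N_{m\ba}=N_{m\bb}$ for some $m\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The module $N_{\ba}$ is a quotient of a tensor product of simple modules, so it is semisimple. It has residual rank one, and it lies in a stable module by Lemma~\ref{lem:flat}. Proposition~\ref{prop:simple} applies.

(b) Let $F_0$ be the field of all quotients $g/h$, where $g$ and $h\ne0$ belong to the same $N_{\ba}$. If $g/h$ is algebraic over $F$, then $\bar g/\bar h\in k(\bx)$ is a root of the reduction of a fixed non-zero polynomial, so it has bounded height. Lemma~\ref{lem:indep}(i) then shows that $g/h\in F$. Thus $F$ is algebraically closed in $F_0$, and $F_0\otimes_F\Omega$ is a domain.

Choose non-zero $h_i\in N_i$. Sending $g\in N_{\ba}$ to $(g/\mathbf h^{\ba})\,\mathbf t^{\ba}$ embeds $\mathcal P$ in $F_0[t_1,\dots,t_n]$. Hence $\mathcal P\otimes_F\Omega$ is a domain. By (D1), so is the graded algebra $\mathcal B:=\bigoplus\mathcal B_{\ba}$, where $\mathcal B_{\ba}:=V(N_{\ba})$.

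Let $\mathsf B$ be a Borel subgroup of $\Gal^0$, with unipotent radical $\mathsf U$. By (a), each $\mathcal B_{\ba}$ is a sum of at most $[\Gal:\Gal^0]$ irreducible representations of $\Gal^0$. Thus $\dim\mathcal B_{\ba}^{\mathsf U}\le[\Gal:\Gal^0]$ for all $\ba$. If $\mathcal B_{\ba}^{\mathsf U}$ contained two independent vectors $u$ and $v$, the $m+1$ vectors $u^jv^{m-j}\in\mathcal B_{m\ba}^{\mathsf U}$ would be independent, because $\mathcal B$ is a domain over $\Qb$. This is impossible for large $m$. So $\mathcal B_{\ba}^{\mathsf U}$ is a line, and $\mathcal B_{\ba}$ is irreducible under $\Gal^0$. If $u_i$ is a highest weight vector of $V_i:=V(N_i)$, of weight $\lambda_i$, this line is spanned by $\mathbf u^{\ba}$.

(c) Given (b), this is a theorem of Kostant (see \cite[\S3.5]{BK}), whose usual proof we recall. Let $\mathcal B'$ be the quotient of $\Sym(\bigoplus V_i)$ by the ideal generated by the relations of degree two of $\mathcal B$. Its component $\mathcal B'_{\ba}$ is a quotient of $T=V_{i_1}\otimes\dots\otimes V_{i_m}$, in which $V_i$ occurs $a_i$ times. Set $\lambda:=\sum a_i\lambda_i$.

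The Casimir element of the derived Lie algebra acts on $T$ as $\sum_s\gamma_s+2\sum_{s<t}\gamma_{st}$. Here $\gamma_s$ is the scalar $(\lambda_{i_s},\lambda_{i_s}+2\rho)$, with $\rho$ half the sum of the positive roots, and $\gamma_{st}$ is an equivariant operator on $V_{i_s}\otimes V_{i_t}$. This operator equals $(\lambda_{i_s},\lambda_{i_t})$ on the component of highest weight $\lambda_{i_s}+\lambda_{i_t}$, and the other components vanish in $\mathcal B'$. So the Casimir element acts on $\mathcal B'_{\ba}$ by $(\lambda,\lambda+2\rho)$. But $T$ has a single constituent of highest weight $\lambda$, and the eigenvalue is smaller on all the others. Hence $\mathcal B'_{\ba}=\mathcal B_{\ba}$, and (c) follows from (D1).

(d) Let $\mathsf H$ be the normalizer of $\mathsf B$ in $\Gal$. Then $\Gal=\Gal^0\mathsf H$, the index $m:=[\mathsf H:\mathsf B]$ is finite, and $\mathsf H$ acts on each $u_i$ by a character. The characters of $\mathbf u^{\ba}$ and $\mathbf u^{\bb}$ agree on $\mathsf B$, so those of $\mathbf u^{m\ba}$ and $\mathbf u^{m\bb}$ agree on $\mathsf H$. The unique $\Gal^0$-isomorphism $\phi:\mathcal B_{m\ba}\to\mathcal B_{m\bb}$ sending $\mathbf u^{m\ba}$ to $\mathbf u^{m\bb}$ is therefore $\Gal$-equivariant.

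The equivariant map $v\wedge w\mapsto v\phi(w)-w\phi(v)$ from $\bigwedge^2\mathcal B_{m\ba}$ to $\mathcal B_{m\ba+m\bb}$ is zero, since the highest weight of the target is not a weight of the source. By (D1), $\phi$ gives an isomorphism $N_{m\ba}\to N_{m\bb}$ such that $g\phi(h)=h\phi(g)$ for all $g,h$. So it is the multiplication by an element $c$ of the fraction field of $\R$. It commutes with the derivations, hence $c\in\Qb$ and $N_{m\ba}=N_{m\bb}$.
\end{proof}

\subsection{Separating the monomials}

The next lemma rests on the Kolchin-type argument used in \cite[Section~4]{ABD}.

\begin{lem}\label{lem:kummer}
Let $f_1,\dots,f_n\in\R\setminus\{0\}$ satisfy $\bar f_i^{\,q-1}\in k(\bx)$, and set $M_{\ba}:=\prod(\D f_i)^{a_i}$. Let $\ba_1,\dots,\ba_s\in\mathbb N^n$ be fixed, with $\bar\ff^{\ba_j-\ba_l}\notin k(\bx)$ for $j\ne l$. Then the sum of the $M_{\ba_j}$ is direct.
\end{lem}

\begin{proof}
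We have $\partial_\nu\bar f_i/\bar f_i\in k(\bx)$. So the reduction of a fixed non-zero element of $M_{\ba}$ belongs to $k(\bx)^\times\bar\ff^{\ba}$. If the sum is not direct, we get a non-empty relation $\sum v_j=0$ with $v_j\in k(\bx)^\times\bar\ff^{\ba_j}$. Choose one with as few terms as possible. It has at least two terms. Raising it to the power $q$ gives $\sum v_j^{q-1}v_j=0$, with $v_j^{q-1}\in k(\bx)$. By minimality, all the $v_j^{q-1}$ are equal. The quotients $v_j/v_l$ are then roots of unity, so they belong to $k$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Choose $q$ and $\omega$ as in \eqref{eq:normal}. By Proposition~\ref{prop:lucas}, we can apply Proposition~\ref{prop:kostant} to $N_i:=\D f_i$. The module $N_{\ba}$ is simple and contains $\ff^{\ba}$, so $N_{\ba}=\D\ff^{\ba}$. This proves (i).

If $\ba-\bb\in\Lambda$, then clearly $\D\ff^{\ba}=\D\ff^{\bb}$. Suppose that $c:=\bar\ff^{\ba-\bb}$ belongs to $k(\bx)$. Then $c^{1-q}=\prod A_i^{a_i-b_i}$, so $H(c)=O(\omega)$. Lemma~\ref{lem:indep}(i) shows that $\ff^{\ba}$ and $\ff^{\bb}$ are linearly dependent over $F$, that is, $\ba-\bb\in\Lambda$. Hence Lemma~\ref{lem:kummer} applies to any exponents which are pairwise incongruent modulo $\Lambda$. This proves (ii). Assertion (iii) follows from (ii) and from parts (b) and (d) of Proposition~\ref{prop:kostant}.

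For (iv), let $J$ be the differential ideal generated by the listed relations in the ring of differential polynomials in $Y_1,\dots,Y_n$ over $F$. The quotient of this ring by the linear relations is $\Sym_F(\bigoplus N_i)$. By Proposition~\ref{prop:kostant}(c), its quotient by the linear and bilinear relations is $\mathcal P$. By (i), every differential polynomial is thus congruent modulo $J$ to a finite sum $\sum L_{\ba}(\mathbf Y^{\ba})$ with $L_{\ba}\in\D$. Using the monomial relations, we may assume that the exponents $\ba$ are pairwise incongruent modulo $\Lambda$. If the polynomial vanishes at $\ff$, then (ii) gives $L_{\ba}(\ff^{\ba})=0$ for every $\ba$. Each $L_{\ba}(\mathbf Y^{\ba})$ is then zero in $\mathcal P$, and so it belongs to $J$.
\end{proof}

\section{Beyond the height condition}\label{sec:height}

In the rest of the paper, $d=1$.

\subsection{The bound $o(pq)$ is optimal}

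\begin{prop}\label{prop:sharp}
The $G$-functions $f_j:=\sum_{m\ge0}(1+jm)\binom{2m}{m}^2z^m$, $j=0,1,2$, satisfy \eqref{eq:lucas} for every prime $p$, with $q=p$ and $H(A)<pq$. They are linearly dependent, but no non-trivial monomial in them is rational.
\end{prop}

\begin{proof}
Set $f:=f_0$, so that $f_j=f+jzf'$ and $f_0-2f_1+f_2=0$. By Lucas' theorem, $\bar f=P\bar f^{\,\sigma}$ for a polynomial $P$ with $P(0)=1$ and $\deg P<p$. Setting $P_j:=P+jzP'$, we get $\bar f_j=P_j\bar f^{\,\sigma}$ and $\bar f=(P/P_j)\bar f_j$. Hence $\bar f_j=P_j(P/P_j)^\sigma\bar f_j^{\,\sigma}$, and the rational factor has height at most $p^2-1$.

The series $f={}_2F_1(\frac12,\frac12;1;16z)$ solves Legendre's equation, whose differential Galois group is $\mathrm{SL}_2$. So $f$ and $f'$ are algebraically independent over $F$. The $f_j$ are pairwise non-proportional linear forms in $f$ and $f'$, and unique factorization gives the last assertion.
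\end{proof}

\subsection{Diagonals}

The diagonal of $R=\sum a(\mathbf m)\mathbf t^{\mathbf m}\in\Qb[[t_1,\dots,t_e]]$ is $\Delta(R):=\sum a(m,\dots,m)z^m$. The series of Proposition~\ref{prop:sharp} are diagonals of algebraic series. So one cannot always take $g_i=f_i$ in the next theorem.

\begin{thm}\label{thm:diag}
Let $f_1,\dots,f_n\in K[[z]]$ be non-zero diagonals of algebraic power series. Assume that they satisfy \eqref{eq:lucas} for every $\pp\in\mathcal S$, with no condition on $H(A)$. Then there are non-zero elements $g_i\in\D f_i$ for which all the conclusions of Theorem~\ref{thm:struct} hold, and such that the following are equivalent.
\begin{itemize}
\item[(i)] Some non-zero elements $L_1f_1,\dots,L_nf_n$, with $L_i\in\D$, are algebraically dependent over $\Qb(z)$.
\item[(ii)] One has $g_1^{a_1}\cdots g_n^{a_n}\in\Qb(z)$ for some non-zero $\ba\in\mathbb Z^n$.
\end{itemize}
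In particular, {\rm(ii)} holds if $f_1,\dots,f_n$ are algebraically dependent.
\end{thm}

We work with $\omega=1$. By Eisenstein's theorem, an algebraic series over $\Qb$ has its coefficients in a number field, and they are integral at all but finitely many primes. Enlarging $K$ and replacing $\mathcal S$ by the primes above it, we may assume that the algebraic series involved have coefficients in $K$. The point of the next lemma is that $q$ may grow arbitrarily fast with $\pp$.

\begin{lem}\label{lem:diag}
Assume that $q$ is a power of the norm of $\pp$. If $R\in K[[\mathbf t]]$ is algebraic, then $\Delta(R)$ belongs to a stable module.
\end{lem}

\begin{proof}
Set $y_j:=\Delta(R^j)$. The series $\sum_jy_j(z)s^j$ is the diagonal, with respect to $\mathbf t$, of the algebraic series $1/(1-sR)$. By Lipshitz's theorem \cite{Li}, taking diagonals preserves $D$-finiteness. So the $y_j$ belong to $\R$, and $\sum_jy_js^j$ is killed by a non-zero element of $K[z,s][\partial/\partial s]$. For $j\geq j_0$, this gives a recurrence
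\[
\sum_{l=0}^{m}c_l(z,j)\,y_{j+l}=0,
\]
where the $c_l$ are polynomials and $c_m(z,j)\neq0$. Let $W$ be the module generated by the $y_j$ with $j<j_0+m$. By the recurrence, every $y_j$ belongs to $W$, with coordinates of height $O(j+1)$.

For fixed $j$, we have $R^{jq}\equiv R(\mathbf t^q)^j$, and thus $y_{jq}\equiv y_j^\sigma$. So $y_{jq}$ is a Frobenius lift of $y_j$ in $W$. By Lemma~\ref{lem:flat}, $W\subset W^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
As in Section~\ref{sec:setting}, there is a power $q_0$ of the norm of $\pp$ such that $\bar f_i=A_i\bar f_i^{\,q_0}$ for all $i$. Choose for $q$ a power of $q_0$ which exceeds all the $H(A_i)$. Then $\bar f_i^{\,q-1}\in k(z)$, and $\bar f_i'/\bar f_i=A_i'/A_i$ has height $O(q)$. So $\D f_i$ has residual rank one. Choose a simple submodule $N_i\subset\D f_i$. By Lemma~\ref{lem:diag}, Proposition~\ref{prop:kostant} applies to the $N_i$.

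Let $\mathcal G$ be the intrinsic Galois group of $\bigoplus N_i$ \cite{Ka82}, that is, the group of tensor automorphisms of the forgetful functor to $F$-vector spaces. It is defined over $F$. By (D1), it becomes isomorphic to $\Gal$ over $\Omega$, compatibly with the representations. The field $F=\Qb(z)$ is $C_1$ by Tsen's theorem. Over a perfect $C_1$ field, every connected reductive group has a rational Borel subgroup (Springer, Steinberg; see \cite[III, \S2]{Se}). Let $\mathcal U$ be the unipotent radical of such a subgroup of $\mathcal G^0$.

By Proposition~\ref{prop:kostant}(b), $N_{\ba}^{\mathcal U}$ is a line over $F$. Let $g_i$ span $N_i^{\mathcal U}$. Then $\mathbf g^{\ba}$ spans $N_{\ba}^{\mathcal U}$, and $N_{\ba}=\D\mathbf g^{\ba}$. Set $\Lambda:=\{\ba\in\mathbb Z^n:\mathbf g^{\ba}\in F\}$.

Suppose that $c:=\bar\ff^{\ba-\bb}$ belongs to $k(z)$. Since $c^{1-q_0}=\prod A_i^{a_i-b_i}$, we have $H(c)=O(q)$. Thus $N_{\ba}+N_{\bb}$ has residual rank one. It is also semisimple and contained in a stable module, so it is simple by Proposition~\ref{prop:simple}. Hence $N_{\ba}=N_{\bb}$. Taking $\mathcal U$-invariants, we get $\ba-\bb\in\Lambda$.

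By Lemma~\ref{lem:kummer}, the modules $M_{\ba}=\prod(\D f_i)^{a_i}$ are therefore in direct sum when the exponents are pairwise incongruent modulo $\Lambda$. The same holds for their submodules $N_{\ba}$. This gives parts (i) and (ii) of Theorem~\ref{thm:struct} for the $g_i$, and parts (iii) and (iv) follow as before.

If $\Lambda=0$, the monomials in non-zero elements $L_if_i$ are non-zero elements of the independent spaces $M_{\ba}$. So the $L_if_i$ are algebraically independent. If $\Lambda\ne0$, the $g_i$ are algebraically dependent. This proves the equivalence.
\end{proof}

\begin{rem}
We used that the $f_i$ are diagonals only through Lemma~\ref{lem:diag}. Christol's conjecture \cite{Ch} would extend Theorem~\ref{thm:diag} to all globally bounded $G$-functions.
\end{rem}

\section{Algebraic independence of derivatives: criteria and examples}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:der}]
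By Theorem~\ref{thm:struct}(i), $\ord(f_if_j)=\dim(\D f_i\cdot\D f_j)$. The stated conditions thus mean that multiplication is injective on $\D f_i\otimes\D f_j$ for $i\neq j$, and on $\Sym^2\D f_i$. They are therefore necessary.

Assume that $\ord(f_if_j)=r_ir_j$ for $i\ne j$. By Proposition~\ref{prop:kostant}(c), $\mathcal P$ is the tensor product of the algebras $\mathcal P_i:=\bigoplus_a\D f_i^a$. Hence $\ord\ff^{\ba}=\prod\pi_i(a_i)$, where $\pi_i(a):=\ord f_i^a$. By Weyl's dimension formula, $\pi_i$ is a polynomial. It is not constant, since $\pi_i(0)=1<r_i=\pi_i(1)$. If $\mathbf c\in\Lambda$, then $\prod\pi_i(a_i+c_i)=\prod\pi_i(a_i)$ whenever all the $a_i$ are large, which forces $\mathbf c=0$.

By Theorem~\ref{thm:struct}(ii), the algebra $\bigotimes\mathcal P_i$ thus embeds in $\R$. This proves (i). Under the additional condition of (ii), Proposition~\ref{prop:kostant}(c) shows that each $\mathcal P_i$ is the polynomial algebra $\Sym_F\D f_i$. This proves (ii).
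\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
The condition is clearly sufficient. By Theorem~\ref{thm:struct}(iii), the centre of $\Gal^0$ acts by scalars on each $V(\D f_i)$. The determinant of $\D f_i$ is quasi-unipotent of rank one, so its Galois group is finite. Hence the centre is finite and $\Gal^0$ is semisimple.

For $\alpha$ a simple root and $1\le j\le\langle\lambda_i,\alpha^\vee\rangle$, the $\lambda_i-j\alpha$ are distinct weights of $V(\D f_i)$, all different from $\lambda_i$. So the coordinates of $\lambda_i$ in the basis of fundamental weights are non-negative integers with sum at most $r-1$.

If the $f_i$ are algebraically dependent, then $\Lambda\ne0$, and the $\lambda_i$ are linearly dependent. By Cramer's rule, there is a non-trivial relation $\sum a_i\lambda_i=0$ whose non-zero coefficients are, up to sign, minors of size at most $n-1$ of the matrix of coordinates. Thus $|a_i|\le(r-1)^{n-1}$. By Theorem~\ref{thm:struct}(iii), a positive multiple of $\ba$ belongs to $\Lambda$, so $\ff^{\ba}$ is algebraic.
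\end{proof}

\begin{exam}
Let $f_1,\dots,f_n$ be $G$-functions of order two satisfying the assumptions of Theorem~\ref{thm:main}. Then $f_1,f_1',\dots,f_n,f_n'$ are algebraically independent over $\Qb(z)$, unless $f_i/f_j$ is algebraic for some $i\neq j$. Indeed, $\Gal^0$ is semisimple, and each $\lambda_i$ is the fundamental weight of a factor $\mathfrak{sl}_2$ of its Lie algebra. If $\lambda_i=\lambda_j$, then $f_i/f_j$ is algebraic by Theorem~\ref{thm:struct}(iii). If the factors are pairwise distinct, then $\ord(f_if_j)=4$ and $\ord(f_i^2)=3$, and Corollary~\ref{cor:der} applies.
\end{exam}

\begin{exam}
Let $P$ be a Laurent polynomial with integer coefficients whose Newton polytope has the origin as its only interior lattice point. The generating series of the constant terms of the powers of $P$ is $D$-finite, and Samol and van Straten \cite{SS} proved that it satisfies \eqref{eq:lucas} with $q=p$ and $H(A)<p$. By Theorem~\ref{thm:struct}, every product of such series has an irreducible minimal differential operator. All algebraic relations between such series and their derivatives follow from linear, quadratic and monomial ones.
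\end{exam}

\end{document}
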